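\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}

\title{A short proof of the Feller property\\
for symmetric L\'evy processes\\ conditioned to avoid zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yano's theorem on the Feller property of the harmonic transform of a symmetric
L\'evy process killed at the origin is derived from one explicit Fourier transform
and L\'evy's continuity theorem. No estimate on the increments of the resolvent
density away from the origin is used, and the monotonicity assumption on the
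exponent is removed. The Feller property is shown to hold exactly when there is
no Gaussian part.
\end{abstract}

\section{Introduction}

By It\^o's theory \cite{I}, the excursions of a Markov process away from a regular
point are governed by a single measure $\vn$. Weighting $\vn$ by a harmonic function
of the killed process produces a process which leaves the point and never returns.
One may ask whether this agrees with what is obtained by starting nearby. For
Brownian motion it does not: the harmonic transform is a three-dimensional Bessel
process on each half-line, and its limits at $0+$ and $0-$ differ. Yano \cite{Y}
showed that this defect disappears for a class of symmetric L\'evy processes without
Gaussian part. We give a short proof of that theorem, under fewer assumptions.

\subsection*{Main theorems}

Let $\{(X_t),(P_x)\}$ be a L\'evy process on $\bR$ which satisfies
\begin{quote}
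{\bf (A)} It is symmetric, it is not compound Poisson, and $0$ is regular for itself.
\end{quote}
We write $P_0[\e^{i\lambda X_t}]=\e^{-t\theta(\lambda)}$, where
$\theta(\lambda)=v\lambda^2+2\int_{(0,\infty)}(1-\cos\lambda y)\,\nu(\d y)$, and we put
\begin{align}
h(x)=\frac1\pi\int_0^\infty\frac{1-\cos\lambda x}{\theta(\lambda)}\,\d\lambda .
\label{eq:h}
\end{align}
Let $P^0_x$ and $T^0_t$ be the law and the semigroup of the process killed at the
hitting time $T_{\{0\}}$ of the origin, and let $\vn$ be the excursion measure,
normalized as in Section \ref{sec:prel}. All functions are taken to vanish at the
cemetery. The semigroup of the {\em $h$-path process} is given by $T^h_0f=f$ and,
for $t>0$,
\begin{align}
T^h_tf(x)=\frac{T^0_t(fh)(x)}{h(x)}\quad(x\neq0),
\qquad T^h_tf(0)=\vn[(fh)(X_t)] .
\label{eq:Th}
\end{align}
Consider the condition
\begin{quote}
{\bf (B)} $x/h(x)\to0$ as $x\to0$.
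\end{quote}

\begin{theorem}\label{thm:main}
Under {\bf (A)} and {\bf (B)}, the semigroup $(T^h_t)$ is Feller: for every
$f\in C_0(\bR)$ we have $T^h_tf\in C_0(\bR)$ for all $t\ge0$, and
$\|T^h_tf-f\|\to0$ in the supremum norm as $t\to0+$.
\end{theorem}

This is the main theorem of \cite{Y} (Theorem 1.5 there), where it is proved under
the additional hypothesis
\begin{quote}
{\bf (T)} $\theta$ is non-decreasing on some half-line $(\lambda_0,\infty)$.
\end{quote}
The following complement shows that nothing more can be removed.

\begin{theorem}\label{thm:sharp}
Under {\bf (A)}, the Feller property of $(T^h_t)$, the condition {\bf (B)} and the
condition $v=0$ are equivalent.
\end{theorem}

Here is the idea of the proof of Theorem \ref{thm:main}. The resolvent of the
$h$-path process has the form $U^h_qf(x)=\int fh\,\d\mu_x$ for certain finite
measures $\mu_x$, whose Fourier transforms are explicit. With $u_q$ the resolvent
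density of $X$, they satisfy
\begin{align*}
\frac{\widehat\mu_x(\lambda)}{\widehat\mu_0(\lambda)}
=\frac{u_q(0)-u_q(x)}{h(x)}+u_q(0)\,\frac{\e^{i\lambda x}-1}{h(x)} .
\end{align*}
As $x\to0$, the first term tends to $1$, and {\bf (B)} says that the second tends
to $0$. So $\mu_x\to\mu_0$ weakly, and $U^h_qf$ is continuous at the origin.

\begin{example}
For $1<\alpha<2$, let
$\theta(\lambda)=|\lambda|^\alpha+\sum_{k\ge1}2^{-k}(1-\cos 13^k\lambda)$.
This is the exponent of a stable process plus an independent compound Poisson
process, so {\bf (A)} holds and $v=0$. Thus $(T^h_t)$ is Feller. The series is a
nowhere differentiable Weierstrass function, so $\theta$ is monotone on no interval
and {\bf (T)} fails.
\end{example}

Section \ref{sec:prel} lists the classical facts that we use, and Section
\ref{sec:h} checks that \eqref{eq:Th} defines a Markov semigroup. Section
\ref{sec:key} contains the key lemma, and Section \ref{sec:Feller} concludes.
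No result of \cite{Y} is assumed.

\subsection*{Remarks}

\begin{remark}
The proof in \cite{Y} shows that the {\em density} of $\mu_x$ converges pointwise,
and then controls the mass near the origin separately. This takes a Lipschitz bound
for $u_q$ away from $0$ and two limit theorems for its second differences, obtained
by an integration by parts which requires {\bf (T)}
\cite[Lemmas 6.1--6.4]{Y}. Our Lemma \ref{lem:key} replaces all of these.
We keep from \cite{Y} the plan of passing through the resolvent, the identity
\eqref{eq:Uh} and the estimate \eqref{eq:ratio} (Lemmas 4.1 and 4.4 there).
The statements in Section \ref{sec:h} are also from \cite{Y}; we prove them
for completeness.
\end{remark}

\begin{remark}
Pant\'{\i} \cite{P} constructed the $h$-path process without symmetry, and Takeda
\cite{T} studied its behavior at time zero in the recurrent case. Theorem 1.10 of
\cite{T} takes a pointwise limit for the increments of $u_q$ as a hypothesis; for
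symmetric processes this is verified there by the lemmas of \cite{Y}, again under
{\bf (T)}. The equivalence of {\bf (B)} and $v=0$ is, for recurrent processes,
contained in \cite[Theorem 1.7]{T}.
\end{remark}

\begin{remark}
Closest in spirit to Lemma \ref{lem:key} is a lemma of Millar \cite{M} on the weak
convergence, as $x\to0\pm$, of the resolvent of a process conditioned to avoid zero
up to an exponential time. We know it only through its restatement by
Pardo--P\'erez--Rivero \cite[Lemma 1]{PPR}, who treat the spectrally negative case.
We therefore claim no priority for the idea of taking weak limits of such resolvents,
nor for the use of Fourier transforms to find them.
\end{remark}

\begin{remark}
In \cite[Corollaries 1.1--1.3]{Y}, the extremeness of $\vn$ and the oscillatory
entrance of the paths are deduced from the Feller property with no further use of
{\bf (T)}. These results therefore hold whenever {\bf (A)} holds and $v=0$.
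\end{remark}

\section{Preliminary facts}\label{sec:prel}

We assume {\bf (A)} from now on. Let $U_q$ and $U^0_q$, $q>0$, be the resolvents
of the original and the killed process. We quote two classical facts.

First, by the theorem of Kesten \cite{K} and Bretagnolle \cite{Br} (see
\cite[Section II.5]{B}), the function $1/(q+\theta)$ is integrable,
$U_q(x,\d y)=u_q(y-x)\,\d y$, and
\begin{align}
u_q(x)=\frac1\pi\int_0^\infty\frac{\cos\lambda x}{q+\theta(\lambda)}\,\d\lambda,
\qquad P_x[\e^{-qT_{\{0\}}}]=\frac{u_q(x)}{u_q(0)} .
\label{eq:u}
\end{align}
The integrable functions $u_q$ and $1/(q+\theta)$ form a Fourier pair, so both
vanish at infinity. In particular $\theta(\lambda)\to\infty$ as $\lambda\to\infty$.

Second, normalize the local time at $0$ by $P_0[\int_0^\infty\e^{-qt}\d L_t]=u_q(0)$.
The corresponding excursion measure $\vn$ is Markovian at positive times with
semigroup $(T^0_t)$, and it obeys the compensation formula
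$P_0[\sum_s\e^{-qs}F(\epsilon_s)]=u_q(0)\,\vn[F]$ for $F\ge0$. Here $s$ runs over the
starting times of the excursions $\epsilon_s$; see \cite{I} and
\cite[Chapters IV and V]{B}.

Since $U_q$ has a density, $X$ spends zero time at the origin. The strong Markov
property at $T_{\{0\}}$ and the compensation formula thus give, for $g$ bounded or
non-negative and $x\ne0$,
\begin{align}
U_qg(x)=U^0_qg(x)+\frac{u_q(x)}{u_q(0)}U_qg(0),
\qquad
\int_0^\infty\e^{-qt}\vn[g(X_t)]\,\d t=\frac{U_qg(0)}{u_q(0)} .
\label{eq:res}
\end{align}
We also have $X_0=0$ $\vn$-a.e. Indeed, an excursion can start elsewhere only at a
jump time $s$ with $X_{s-}=0$, and the expected number of such times is
$P_0[\int_0^\infty\d s\int\nu(\d y)\,1_{\{X_{s-}=0\}}]=0$.

\section{The harmonic function and the $h$-path semigroup}\label{sec:h}

Put $h_q=u_q(0)-u_q$. Comparing \eqref{eq:h} with \eqref{eq:u}, we have $0\le h_q\le h$.

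\begin{lemma}\label{lem:h}
{\rm (i)} We have $\int_0^\infty\min\{\lambda^2,1\}\,\theta(\lambda)^{-1}\d\lambda<\infty$.
The function $h$ is finite, continuous and positive off the origin, and
$\liminf_{|x|\to\infty}h(x)>0$.

{\rm (ii)} For $t>0$ and $x\ne0$, we have $T^0_th(x)=h(x)$ and $\vn[h(X_t)]=1$.
\end{lemma}

\begin{proof}
(i) The probability density $u_1$ is bounded below near $0$, so for some $c>0$,
\begin{align*}
\frac{\theta(\lambda)}{1+\theta(\lambda)}=\int(1-\cos\lambda y)\,u_1(y)\,\d y
\ge c\min\{\lambda^2,1\} .
\end{align*}
Thus $\min\{\lambda^2,1\}/\theta\le c^{-1}/(1+\theta)$, which is integrable.
Finiteness and continuity of $h$ follow by dominated convergence, and positivity is
clear. Finally $h(x)\ge h_1(x)\to u_1(0)>0$ as $|x|\to\infty$.

(ii) The operator $qU_q$ sends the function $1-\cos\lambda x$ to
\begin{align*}
1-\frac{q\cos\lambda x}{q+\theta(\lambda)}
=(1-\cos\lambda x)+\theta(\lambda)\frac{\cos\lambda x}{q+\theta(\lambda)} .
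\end{align*}
Integrating against $\d\lambda/(\pi\theta(\lambda))$, we get by Tonelli's theorem
\begin{align}
qU_qh=h+u_q .
\label{eq:Uh}
\end{align}
By \eqref{eq:res}, $qU^0_qh(x)=h(x)$ and $q\int_0^\infty\e^{-qt}\vn[h(X_t)]\,\d t=1$
for all $q>0$. So for each $x$ the two claims hold for almost every $t$. They then
hold for every $t$, since $h=U^0_1h$ and the Markov property give
\begin{align*}
T^0_th(x)=\int_0^\infty\e^{-s}\,T^0_{t+s}h(x)\,\d s,\qquad
\vn[h(X_t)]=\int_0^\infty\e^{-s}\,\vn[h(X_{t+s})]\,\d s. \tag*{\qedhere}
\end{align*}
\end{proof}

By (ii) and the Markov property, \eqref{eq:Th} is a semigroup of probability kernels.
Moreover, for $0\le t<r$, the value $T^h_tf(x)$ is the mean of $f(X_t)$ under the
probability measure $h(X_r)\,\d P^0_x/h(x)$ if $x\neq0$, or $h(X_r)\,\d\vn$ if $x=0$.
Under this measure the path starts at $x$ and is right-continuous. Hence
\begin{align}
t\mapsto T^h_tf(x)\ \text{ is right-continuous on $[0,\infty)$}
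\qquad(f\in C_0(\bR),\ x\in\bR).
\label{eq:rc}
\end{align}

\section{Key lemma}\label{sec:key}

Fix $q>0$ and define finite measures on $\bR$ by
\begin{align*}
\mu_x=\frac{U^0_q(x,\cdot)}{h(x)}\quad(x\ne0),\qquad
\mu_0=\frac{U_q(0,\cdot)}{u_q(0)} .
\end{align*}
By \eqref{eq:Th} and \eqref{eq:res}, the resolvent $U^h_q$ of $(T^h_t)$ is
\begin{align}
U^h_qf(x)=\int fh\,\d\mu_x,\qquad x\in\bR .
\label{eq:Uhmu}
\end{align}

\begin{lemma}\label{lem:key}
Under {\bf (A)} and {\bf (B)}, the map $x\mapsto\mu_x$ is weakly continuous on $\bR$.
\end{lemma}

\begin{proof}
By L\'evy's continuity theorem, it suffices to show that
$\widehat\mu_x(\lambda)=\int\e^{i\lambda y}\mu_x(\d y)$ is continuous in $x$ for each
$\lambda$. For $g(y)=\e^{i\lambda y}$ we have $U_qg=g/(q+\theta(\lambda))$.
So $\widehat\mu_0(\lambda)=1/\{u_q(0)(q+\theta(\lambda))\}$, and \eqref{eq:res} gives,
for $x\neq0$,
\begin{align}
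\widehat\mu_x(\lambda)
=\frac{\e^{i\lambda x}-u_q(x)/u_q(0)}{h(x)\,(q+\theta(\lambda))}
=\widehat\mu_0(\lambda)
\left\{\frac{h_q(x)}{h(x)}+u_q(0)\,\frac{\e^{i\lambda x}-1}{h(x)}\right\}.
\label{eq:key}
\end{align}
This is continuous at every $x\ne0$. As $x\to0$, the second term in the braces tends
to $0$ by {\bf (B)}. For the first term we have, for any $N>0$,
\begin{align}
0\le1-\frac{h_q(x)}{h(x)}
&=\frac1{\pi h(x)}\int_0^\infty\frac{1-\cos\lambda x}{\theta(\lambda)}\,
\frac{q}{q+\theta(\lambda)}\,\d\lambda \notag\\
&\le\frac{x^2}{2\pi h(x)}\int_0^N\frac{\lambda^2}{\theta(\lambda)}\,\d\lambda
+\sup_{\lambda>N}\frac{q}{q+\theta(\lambda)} .
\label{eq:ratio}
\end{align}
Letting $x\to0$ and then $N\to\infty$, we find $h_q(x)/h(x)\to1$.
Hence $\widehat\mu_x(\lambda)\to\widehat\mu_0(\lambda)$.
\end{proof}

\section{Feller property}\label{sec:Feller}

\subsection{Proof of Theorem \ref{thm:main}}

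Let $f$ be continuous with compact support. Then so is $fh$, and $U^h_qf$ is continuous
by \eqref{eq:Uhmu} and Lemma \ref{lem:key}. It vanishes at infinity by dominated
convergence and Lemma \ref{lem:h} (i), because
\begin{align*}
|U^h_qf(x)|\le\frac1{h(x)}\int|fh|(x+y)\,u_q(y)\,\d y,\qquad x\neq0 .
\end{align*}
Since $qU^h_q$ is a contraction, it follows that $U^h_qC_0(\bR)\subset C_0(\bR)$.

The passage to the semigroup is standard. We use the Hille--Yosida theorem in the
following form \cite[Sections III.4--III.5]{RW}: operators $R_q$, $q>0$, on a Banach
space which satisfy the resolvent equation and $\|qR_q\|\le1$, and whose common range
is dense, form the resolvent of a strongly continuous contraction semigroup.

By \eqref{eq:rc}, $qU^h_qf\to f$ boundedly and pointwise as $q\to\infty$ for
$f\in C_0(\bR)$. So a finite signed measure which annihilates the common range of
the $U^h_q$ on $C_0(\bR)$ is zero, and this range is dense. Let $(S_t)$ be the
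resulting strongly continuous semigroup on $C_0(\bR)$. For each $f\in C_0(\bR)$ and
$x\in\bR$, the functions $t\mapsto S_tf(x)$ and $t\mapsto T^h_tf(x)$ are bounded and
right-continuous and have the same Laplace transform. Hence $T^h_tf=S_tf$ for all
$t\ge0$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

The substitution $\lambda=s/|x|$ in \eqref{eq:h} gives
\begin{align*}
\frac{h(x)}{|x|}=\frac1\pi\int_0^\infty\frac{1-\cos s}{s^2}\,
\frac{(s/x)^2}{\theta(s/x)}\,\d s .
\end{align*}
We have $\theta(\lambda)/\lambda^2\ge v$, and $\theta(\lambda)/\lambda^2\to v$ as
$|\lambda|\to\infty$. So $h(x)/|x|\le1/(2v)$ if $v>0$, while Fatou's lemma gives
$h(x)/|x|\to\infty$ as $x\to0$ if $v=0$. Thus {\bf (B)} is equivalent to $v=0$.

In view of Theorem \ref{thm:main}, it remains to deduce {\bf (B)} from the Feller
property. The even function $u_1$ is not constant on $(0,\infty)$, so there is an odd
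$C^1$ function $g$, with compact support in $\bR\setminus\{0\}$, such that
$a=\int g'(y)u_1(y)\,\d y\ne0$. Then $U_1g(0)=0$ and $(U_1g)'(0)=a$. For
$f=g/h\in C_0(\bR)$, the formulae \eqref{eq:res} give $U^h_1f(0)=0$ and
\begin{align*}
U^h_1f(x)=\frac{U_1g(x)}{h(x)}=(a+o(1))\,\frac{x}{h(x)}\qquad\text{as }x\to0 .
\end{align*}
If $(T^h_t)$ is Feller, then $U^h_1f$ is continuous at $0$, and {\bf (B)} follows. \qed

\end{document}
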